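\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
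\newcommand{\cP}{\mathcal{P}}

\title[aCM bundles of arbitrary rank]{aCM bundles of arbitrary rank on the del Pezzo threefold with Picard number $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casnati, Faenzi and Malaspina listed the Chern classes of the indecomposable aCM bundles of rank $2$ on $F=\bP^1\times\bP^1\times\bP^1\subseteq\bP^7$. We determine the first Chern classes of the indecomposable aCM bundles on $F$ in every rank and every characteristic. The answer is a quadratic inequality, with an infinite family of exceptions given by an equation of Pell type. We also find all the pairs $(c_1,c_2)$ which occur, and the least rank in which each of them does.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of any characteristic, and let $X\subseteq\bP^N$ be a smooth variety with hyperplane class $h$. A vector bundle $\cE$ on $X$ is arithmetically Cohen--Macaulay (aCM) if $H^i_*(X,\cE):=\bigoplus_tH^i(X,\cE(th))$ vanishes for $0<i<\dim X$. On a projective space such bundles split, by Horrocks' theorem. On other varieties the first question is which ranks and Chern classes the indecomposable ones can have.

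For del Pezzo threefolds the answer is known in rank $2$. Arrondo and Costa \cite{A--C} treated degrees $3$, $4$, $5$, and degrees $6$ and $7$ are covered by \cite{C--F--M}, \cite{C--F--M2}, \cite{C--Fi--M}. Our subject is the Segre threefold $F:=\bP^1\times\bP^1\times\bP^1\subseteq\bP^7$. Let $h_1,h_2,h_3$ be the pull--backs of the class of a point from the three factors, so that $h=h_1+h_2+h_3$. We write
$$
c_1(\cE)=\alpha_1h_1+\alpha_2h_2+\alpha_3h_3,\qquad c_2(\cE)=\beta_1h_2h_3+\beta_2h_1h_3+\beta_3h_1h_2,
$$
and we identify $c_1(\cE)$ with $\alpha:=(\alpha_1,\alpha_2,\alpha_3)$. A bundle is \emph{initialized} if $h^0(\cE)\ne0=h^0(\cE(-h))$. By Theorem B of \cite{C--F--M}, in characteristic $0$ the first Chern classes of the indecomposable initialized aCM bundles of rank $2$ on $F$ are the permutations of
\begin{equation}\label{listTwo}
(0,0,0),\quad(0,0,1),\quad(1,2,2),\quad(2,2,2),\quad(1,2,3).
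\end{equation}

In higher rank most of the work concerns Ulrich bundles. They form families of unbounded dimension \cite{C--M--P}, there are stable ones with $c_1=rh$ in each rank $r\ge2$ \cite{C--F--K}, and their multigraded resolutions are described in \cite{Ma}. On the algebraic side, Hanihara \cite[Section 5]{Ha} deduced from a theorem of Orlov that the stable category of graded Cohen--Macaulay modules over the coordinate ring of $F$ has a tilting object with hereditary endomorphism ring. So aCM bundles on $F$ are governed by a quiver. The stable category forgets the bundles $\cO_F(th)$, however, and the rank of a bundle is not a function of the corresponding dimension vector.

The purpose of this paper is to find the analogue of the list \eqref{listTwo} in all ranks. Put
$$
s:=\alpha_1+\alpha_2+\alpha_3,\qquad \|\alpha\|^2:=\alpha_1^2+\alpha_2^2+\alpha_3^2.
$$
A bundle of rank $r$ is \emph{normalized} if $-3r<2s\le3r$. Exactly one twist $\cE(th)$ of a given bundle is normalized.

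\medbreak
\noindent{\bf Theorem A.}
{\it Let $r\ge1$ and $\alpha\in\bZ^3$. An indecomposable normalized aCM bundle of rank $r$ on $F$ with $c_1=\alpha$ exists if and only if:
\begin{enumerate}
\item $|s|\le r$ and $\|\alpha\|^2\le(r-|s|)^2+1$;
\item if $s=0$ and $r\ge2$, then $\|\alpha\|^2\ne r^2-1$.
\end{enumerate}}
\medbreak

We call such pairs $(r,\alpha)$ \emph{admissible}. The second condition is invisible in rank $2$. It removes infinitely many pairs, for instance those with $\alpha=(-x,0,x)$, $x\ne0$ and $r^2-2x^2=1$.

Theorem A comes from a finer result on all the Chern classes. Throughout the paper $\{i,j,l\}=\{1,2,3\}$ whenever the three indices appear together. Let $Q$ be the quiver with sources $e_1,e_2,e_3$, sinks $f_1,f_2,f_3$ and two arrows $e_i\to f_j$ for each $i\ne j$. It is a hexagon with doubled edges. To $(c_1,c_2)$ we attach the vector $d=(a_1,a_2,a_3;b_1,b_2,b_3)=\sum a_ie_i+\sum b_if_i$ given by
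\begin{equation}\label{dictionary}
b_i:=\beta_i-\alpha_j\alpha_l,\qquad a_i:=\alpha_i+b_j+b_l,
\end{equation}
and we put $b:=b_1+b_2+b_3$. A positive root $d$ of $Q$ (see Section \ref{sQuiver}) is called \emph{defective} if $s=0$, $\|\alpha\|^2\ge b^2-3$, and $a_i,a_j,b_l$ are all odd for some choice of $i,j,l$.

\medbreak
\noindent{\bf Theorem B.}
{\it The classes $c_1,c_2$ are the Chern classes of an indecomposable normalized aCM bundle on $F$, other than $\cO_F$ and $\cO_F(-h_i)$, if and only if $d$ is a positive root of $Q$. In this case:
\begin{enumerate}
\item each such bundle has $c_3=c_1c_2-2\alpha_1\alpha_2\alpha_3$ and rank $b+|s|+\min\{h^0(\cE),h^0(\cE^\vee)\}$;
\item the least rank of such a bundle is $b+|s|$ if $d$ is not defective, and $b+1$ if $d$ is defective.
\end{enumerate}}
\medbreak

The main point is assertion (2). The relation with the roots of a quiver is what one expects from \cite{Ha} and Kac's theorem. Our last statement uses the normalization of \cite{C--F--M}, and for $r=2$ it returns \eqref{listTwo}.

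\medbreak
\noindent{\bf Theorem C.}
{\it Consider indecomposable initialized aCM bundles of rank $r$ on $F$ with $c_1=\alpha$.
\begin{enumerate}
\item If $s>0$, they exist if and only if either $(r,\alpha)$ is admissible, or $s\le3r$ and $(r,\alpha-(r,r,r))$ is admissible and different from $(1,0)$.
\item If $s=0$, they exist if and only if $\|\alpha\|<r-1$ or $(r,\alpha)=(1,0)$.
\item If $s<0$, let $m$ be the sum of the two largest $\alpha_i$, and let $n$ be the least positive integer with $\|\alpha\|^2\le n^2+\min\{0,n+m\}$. They exist for every $r\ge|s|+n+2$ and for no $r\le|s|+n$.
\end{enumerate}}
\medbreak

Thus the effectivity of $c_1$, which holds in rank $2$ by \cite{C--F--M}, fails completely in higher rank. Two finer questions are not settled here. Theorem B gives the least rank for fixed $(c_1,c_2)$, not all the possible ranks. Part (3) of Theorem C leaves out the single value $r=|s|+n+1$, where both answers occur (Remark \ref{rGap}).

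Section \ref{sQuiver} collects the facts on quivers that we need. In Section \ref{sKernel} we give a direct description of all aCM bundles on $F$ as kernels, which turns the computation of the least rank into a maximal rank problem. Semicontinuity alone does not solve this problem, because for many roots the general representation is decomposable. In Section \ref{sSymmetry} we prove that the problem is invariant under six reflections attached to the Ulrich line bundles, and in Section \ref{sLeast} we solve it on a fundamental domain. Theorems A and B are proved in Section \ref{sProof}, and Theorem C in Section \ref{sInitialized}.

\section{Some facts on quivers and their roots}\label{sQuiver}
Let $\Gamma$ be a finite quiver without oriented cycles. We identify its vertices with the basis of the lattice of dimension vectors. The Tits form is $q(d):=\sum_vd_v^2-\sum_{v\to w}d_vd_w$, and $(d,d'):=q(d+d')-q(d)-q(d')$. If $q(e)=1$, we have the reflection $\sigma_e(d):=d-(d,e)e$. The reflections in the vertices generate the Weyl group.

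The \emph{real roots} are the images of the vertices under this group. The \emph{fundamental region} is the set of non--zero $d\ge0$ with connected support and $(d,v)\le0$ for each vertex $v$. The \emph{imaginary roots} are the images of its elements and their opposites. Each root is either positive or negative. Real roots have $q=1$ and imaginary roots have $q\le0$.

We use the following results of Kac (\cite{Ka1}, \cite{Ka2}, \cite{Ka3}; see also \cite{K--R}).

\begin{theorem}\label{tKac}
\begin{enumerate}
\item An indecomposable representation of $\Gamma$ of dimension $d$ over $k$ exists if and only if $d$ is a positive root. It is unique if $d$ is real.
\item If $d$ is a positive root, the number of isomorphism classes of absolutely indecomposable representations of dimension $d$ over a finite field $\bF$ is a monic polynomial in $|\bF|$ of degree $1-q(d)$.
\item If $d$ is in the fundamental region and $q(d)<0$, there is a representation $M$ of dimension $d$ with $\End(M)=k$.
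\end{enumerate}
\end{theorem}

Let $v$ be a source and let $M$ be indecomposable and different from the simple representation at $v$. Then $M_v\to\bigoplus_{v\to w}M_w$ is injective. The reflection functor of \cite{B--G--P} replaces $M_v$ by the cokernel of this map and reverses the arrows at $v$. It is a bijection between the indecomposables of the two quivers other than the simple ones at $v$. It preserves endomorphism rings and acts as $\sigma_v$ on dimension vectors.

\begin{remark}\label{rTransfer}
Fix $d$ and finitely many matrices whose entries are integral polynomials in the coordinates of a representation of dimension $d$. The existence of an indecomposable representation at which these matrices have prescribed ranks is a first order sentence in the language of fields. Hence such a statement, or an equivalence between two of them, holds over $k$ as soon as it holds over $\overline{\bF}_p$ for every prime $p$.
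\end{remark}

The next lemma is obtained by inserting a vertex. This device is due to Wiedemann \cite{Wi}, and it was combined with counting by Crawley-Boevey \cite{CB}. For a set $I$ of arrows with the same head $w$, let $M_I\colon\bigoplus_{(v\to w)\in I}M_v\to M_w$ be the induced map.

\begin{lemma}\label{lInsert}
Let $d$ be a positive root of $\Gamma$.
\begin{enumerate}
\item Let $M$ be indecomposable of dimension $d$. If $M_I$ has rank $t$, and its source and target have dimensions $n$ and $n'$, then $q(d)+(n-t)(n'-t)\le1$.
\item There is an indecomposable $M$ of dimension $d$ such that all the $M_I$ have maximal rank.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma_I$ be obtained by adding a vertex $z$, redirecting the arrows of $I$ to $z$, and adding one arrow $z\to w$. Placing $\im M_I$ at $z$ defines a fully faithful functor to the representations of $\Gamma_I$. The Tits form of $\Gamma_I$ at $d+tz$ is $q(d)+(n-t)(n'-t)$, so (1) follows from Theorem \ref{tKac}.

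By the same theorem, the number of absolutely indecomposable $M$ over $\bF$ for which some $M_I$ fails to have maximal rank is bounded by a polynomial in $|\bF|$ of degree less than $1-q(d)$. So (2) holds over large finite fields, and Remark \ref{rTransfer} applies.
\end{proof}

We now turn to the quiver $Q$ of the introduction, with Weyl group $W$. For $d=(a_1,a_2,a_3;b_1,b_2,b_3)$ put $a:=\sum a_i$, $b:=\sum b_i$, $\alpha_i:=a_i-b_j-b_l$ and $\pi(d):=(\alpha;b)\in\bZ^4$. Expanding, we find
\begin{equation}\label{identities}
q(d)=\|\alpha\|^2-b^2,\qquad s=a-2b,\qquad a_i+a_j-b_l=\alpha_i+\alpha_j+b.
\end{equation}
Thus $W$ acts on $\bZ^4$ and $\pi$ is equivariant. The reflection $\sigma_{e_i}$ changes the sign of $\alpha_i$, and $\sigma_{f_3}$ is the reflection in $\pi(f_3)=(-1,-1,0;1)$. Since the bilinear form takes only even values, $W$ acts trivially modulo $2$ on both $\bZ^6$ and $\bZ^4$. The inequalities defining the fundamental region correspond to the set
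$$
\Delta:=\{(\alpha;b)\in\bZ^4\ \vert\ b\ge1,\ \alpha_i\le0,\ \alpha_i+\alpha_j\ge-b\text{ for }i\ne j\}.
$$

\begin{lemma}\label{lLift}
Let $u=(\alpha;b)\in\bZ^4$ satisfy $b\ge1$ and $\|\alpha\|^2\le b^2+1$. Then the orbit $Wu$ meets $\Delta$ or contains the image of a vertex, and $u=\pi(d)$ for a positive root $d$.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $b$. After sign changes and a renumbering, $\alpha=-(x_1,x_2,x_3)$ with $x_1\ge x_2\ge x_3\ge0$. If $x_1+x_2\le b$, then $u\in\Delta$. Otherwise $\sigma_{f_3}$ replaces $b$ by $3b-2(x_1+x_2)<b$. For $b\ge3$ this number is positive, because $4(x_1+x_2)^2\le8(b^2+1)<9b^2$. For $b\le2$ the only possibilities are $(-1,-1,0;1)=\pi(f_3)$ and $(-2,-1,0;2)=\sigma_{f_3}\pi(e_2)$.

A root with $b\ge1$ is positive, so it remains to lift the elements of $\Delta$. With the same notation, take $d=(b-x_1,\,b-x_2-x_3,\,0;\,0,\,x_3,\,b-x_3)$. Here $b_3>0$, and $b_2>0$ implies $a_1\ge x_2>0$. So the support is connected and $d$ is in the fundamental region.
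\end{proof}

\section{aCM bundles as kernels}\label{sKernel}
Let $V_i:=H^0(F,\cO_F(h_i))$, with basis $u_i,v_i$. A representation $M$ of $Q$ consists of vector spaces $A_i$, $B_j$ and linear maps $\varphi_{ij}\colon A_i\to B_j\otimes V_l$. Equivalently, it is a morphism
$$
\varphi\colon\cA:=\bigoplus_iA_i\otimes\cO_F(h_i)\longrightarrow\cB:=\bigoplus_jB_j\otimes\cO_F(h-h_j).
$$
The kernel of $H^0(\varphi)$ is
$$
K(M):=\Big\{(x_1,x_2,x_3)\in\bigoplus_iA_i\otimes V_i\ \Big\vert\ \varphi_{il}(x_i)+\varphi_{jl}(x_j)=0\text{ in }B_l\otimes V_i\otimes V_j\text{ for each }l\Big\}.
$$
We put $\kappa(M):=\dim K(M)$, $\gamma(M):=\dim\coker H^0(\varphi)$ and $\epsilon(M):=\min\{\kappa(M),\gamma(M)\}$. Then $\kappa-\gamma=2a-4b=2s$.

A complement of $\im H^0(\varphi)$ in $H^0(\cB)$ gives a map $\cO_F^{\oplus\gamma}\to\cB$. As $\cB$ is globally generated, we can define a vector bundle $\cE_M$ by the exact sequence
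\begin{equation}\label{seqKernel}
0\longrightarrow\cE_M\longrightarrow\cA\oplus\cO_F^{\oplus\gamma}\longrightarrow\cB\longrightarrow0.
\end{equation}

\begin{lemma}\label{lKernel}
The bundle $\cE_M$ is aCM, with $h^0(\cE_M)=\kappa(M)$, $h^0(\cE_M^\vee)=\gamma(M)$ and
\begin{equation}\label{character}
\ch(\cE_M)=\big(b+|s|+\epsilon(M)\big)+\sum_i\alpha_ih_i-\sum_ib_ih_jh_l.
\end{equation}
It is indecomposable if and only if $M$ is. Moreover $\cE_M\cong\cE_{M'}$ if and only if $M\cong M'$.
\end{lemma}
\begin{proof}
The last two terms of \eqref{seqKernel} are aCM. The module $H^0_*(\cB)$ is generated in degree $0$, so the sequence is exact on $H^0_*$, and $\cE_M$ is aCM. By construction $H^0(\cE_M)=K(M)\subseteq H^0(\cA)$. Since $\cA^\vee$ and $\cB^\vee$ have no cohomology, $h^0(\cE_M^\vee)=\gamma$. The rank is $a+\gamma-b=b+s+\gamma=b-s+\kappa$, and \eqref{character} follows.

By the K\"unneth formula $\Ext^t(\cB,\cA'\oplus\cO_F^{\oplus\gamma'})=0$ for all $t$. So each morphism $\cE_M\to\cE_{M'}$ extends uniquely to the sequences \eqref{seqKernel}. The extension sends $\cA$ to $\cA'$, hence it defines a morphism $M\to M'$, compatibly with composition. Every morphism $M\to M'$ arises in this way, because \eqref{seqKernel} is exact on global sections.

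If the induced morphism $M\to M'$ is zero, then the extension kills $\cA$ and sends $\cO_F^{\oplus\gamma}$ into $\cE_{M'}$, hence into $\cA'$. The composite of two such maps is zero. Therefore $\End(\cE_M)\to\End(M)$ is surjective with kernel of square zero, and the last two assertions follow. In particular the choice of the complement is immaterial.
\end{proof}

To see that this construction is exhaustive we need a splitting criterion. Its proof uses the Koszul complex and Serre duality argument of Ballico and Malaspina \cite{B--M}.

\begin{lemma}\label{lSplit}
Let $\cG$ be an aCM bundle with $H^1_*(\cG(h_j))=0$ for $j=1,2,3$. Then $\cG$ is a direct sum of twists of $\cO_F$, $\cO_F(h_i)$ and $\cO_F(-h_i)$.
\end{lemma}
\begin{proof}
We use the sequences $0\to\cO_F(-2h_i)\to\cO_F(-h_i)^{\oplus2}\to\cO_F\to0$. They give $H^2_*(\cG(-h_j))\cong H^1_*(\cG(h_j))=0$. Suppose that a bundle $\cH$ has a non--zero section and
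\begin{equation}\label{threeVanishings}
H^0(\cH(-1,0,0))=H^1(\cH(-2,-1,0))=H^2(\cH(-2,-2,-1))=0.
\end{equation}
Then the coboundary maps
$$
H^0(\cH)\to H^1(\cH(-2,0,0))\to H^2(\cH(-2,-2,0))\to H^3(\cH\otimes\omega_F)
$$
are injective. By naturality the section induces a non--zero map $H^3(\omega_F)\to H^3(\cH\otimes\omega_F)$. By Serre duality it is a split injection $\cO_F\to\cH$.

We may assume that $\cG$ is initialized. By induction on the rank it is enough to split off one line bundle of the stated kind. Up to permutations there are three cases.

If $H^0(\cG(0,-1,-1))\ne0$, take $\cH=\cG(0,-1,-1)$. The groups in \eqref{threeVanishings} are $H^0(\cG(-h))$, $H^1(\cG(h_3-2h))$ and $H^2(\cG(-h_2-2h))$, which vanish.

If $H^0(\cG(h_j-h))=0$ for all $j$ and $H^0(\cG(-h_3))\ne0$, take $\cH=\cG(-h_3)$. The first and third groups vanish by hypothesis. The second is $H^1(\cG(-2,-1,-1))$, which lies between $H^0(\cG(0,-1,-1))=0$ and $H^1(\cG(-h))^{\oplus2}=0$.

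If $H^0(\cG(-h_j))=0$ for all $j$, take $\cH=\cG$. The group $H^1(\cG(-2,-1,0))$ lies between $H^0(\cG(-h_2))=0$ and $H^1(\cG(h_3-h))^{\oplus2}=0$. By symmetry $H^1(\cG(-2,0,-1))=0$. Finally $H^2(\cG(-2,-2,-1))$ lies between this last group and $H^2(\cG(-h_1-h))^{\oplus2}=0$.
\end{proof}

The following is a concrete counterpart of the result of \cite{Ha} quoted in the introduction.

\begin{proposition}\label{pStructure}
The indecomposable normalized aCM bundles on $F$ are $\cO_F$, the three bundles $\cO_F(-h_i)$, and the bundles $\cE_M$ with $M$ indecomposable. There are no repetitions in this list.
\end{proposition}
\begin{proof}
By Lemma \ref{lKernel} these bundles are indecomposable and aCM, and they satisfy $|s|\le r$. They are distinct, since \eqref{character} recovers $\dim M$, whereas it would give $d=0$ for $\cO_F$ and $d=-e_i$ for $\cO_F(-h_i)$. We must show that each indecomposable aCM bundle $\cE$ is a twist of one of them.

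The spaces $H^1_*(\cE(h_j))=\bigoplus_t\Ext^1(\cO_F(-h_j-th),\cE)$ have finite dimension. Choosing bases, we get an extension
$$
0\longrightarrow\cE\longrightarrow\cG\stackrel{\psi}{\longrightarrow}\cH\longrightarrow0,
$$
where $\cH$ is a sum of twists of the $\cO_F(-h_j)$ and the maps $H^0_*(\cH(h_j))\to H^1_*(\cE(h_j))$ are onto. The line bundles $\cO_F(-h_i)$ and $\cO_F(h_j-h_i)$ are aCM, so $\cG$ splits as in Lemma \ref{lSplit}. Cancelling summands, we may assume that no component of $\psi$ between two line bundles is an isomorphism.

Write $\cH=\bigoplus_t\cB_t(th)$ and $\cG=\cG'\oplus\bigoplus_t\cA_t(th)$. Here $\cA_t$ is a sum of bundles $\cO_F(h_i)$, $\cB_t$ is a sum of bundles $\cO_F(h-h_j)$, and $\cG'$ is a sum of twists of $\cO_F$ and of the $\cO_F(-h_i)$. The components $\varphi_t\colon\cA_t\to\cB_t$ of $\psi$ define representations $M_t$. Let $\psi_0\colon\cG\to\cH$ be the sum of these components.

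The multiplication of sections of two globally generated line bundles on $F$ is surjective. Hence a map $\cO_F(h_i)\to\cO_F((t+1)h-h_j)$ with $t\ne0$ factors through a sum of copies of $\cO_F(h)$. Likewise a map $\cO_F(-h_i)\to\cO_F(th-h_j)$ which is not an isomorphism factors through a sum of copies of $\cO_F$. Thus $\psi-\psi_0$ factors through a sum of twists of $\cO_F$.

The evaluation map $\mathrm{ev}\colon\cP:=\bigoplus_tH^0(\cB_t)\otimes\cO_F(th)\to\cH$ is onto on $H^0_*$, so $\psi-\psi_0$ factors through it. In turn $\mathrm{ev}$ factors through $\psi$, because $H^1_*(\cE)=0$. Comparing kernels of maps $\cG\oplus\cP\to\cH$, we obtain
$$
\cE\oplus\cP\cong\ker(\psi,\mathrm{ev})\cong\ker(\psi_0,\mathrm{ev})\cong\cG'\oplus\bigoplus_t\big(\cE_{M_t}\oplus\cO_F^{\oplus\rk H^0(\varphi_t)}\big)(th).
$$
Since $\cE_{M\oplus M'}\cong\cE_M\oplus\cE_{M'}$, the Krull--Schmidt theorem concludes the proof.
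\end{proof}

\begin{remark}\label{rDual}
Let $M$ be indecomposable of dimension $d$, with $b\ge1$. By Serre duality $\cE_M^\vee$ is aCM, and it is normalized. So $\cE_M^\vee\cong\cE_{M'}$, where $\epsilon(M')=\epsilon(M)$ and, by \eqref{character}, $M'$ has dimension $d^\vee:=\sigma_{e_1}\sigma_{e_2}\sigma_{e_3}(d)$. From $d\ge0$ and $d^\vee\ge0$ we get
\begin{equation}\label{box}
|\alpha_i|\le b-b_i,\qquad i=1,2,3.
\end{equation}
Notice that $d^\vee$ is defective if and only if $d$ is.
\end{remark}

For $p\in\bP^1\times\bP^1$ let $\varphi_p\colon A_1\oplus A_2\to B_3$ be the fibre at $p$ of the map
$$
(\varphi_{13},\varphi_{23})\colon A_1\otimes\cO(1,0)\oplus A_2\otimes\cO(0,1)\longrightarrow B_3\otimes\cO(1,1).
$$
At the point $p_0:=\{u_1=u_2=0\}$ this is the map $M_{I_0}$, where $I_0$ consists of one arrow $e_1\to f_3$ and one arrow $e_2\to f_3$.

\begin{lemma}\label{lVanishing}
Let $M$ be indecomposable with $b\ge1$. A non--zero element of $K(M)$ has at least two non--zero components. If $\varphi_p$ is injective for some $p$, then $K(M)=0$; the same holds after permuting the indices.
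\end{lemma}
\begin{proof}
The first claim holds because $(\varphi_{ij},\varphi_{il})$ is injective on $A_i$. If some $\varphi_p$ is injective, the above map of sheaves is injective. So $x_1=x_2=0$, and hence $x=0$, for each $x\in K(M)$.
\end{proof}

\section{The reflections in the Ulrich line bundles}\label{sSymmetry}
Consider the six real roots $\lambda_{ij}:=2e_i+f_l=\sigma_{e_i}(f_l)$. The indecomposable representation of dimension $\lambda_{ij}$ has $\kappa=\gamma=0$. Its bundle is $\cO_F(h_i-h_j)$, a twist of an Ulrich line bundle. The corresponding reflection is
$$
\tau_{ij}:=\sigma_{e_i}\sigma_{f_l}\sigma_{e_i},\qquad\tau_{ij}(d)=d-2(\alpha_i-\alpha_j-b)\lambda_{ij}.
$$
It preserves $s$, $q$ and the parities of the entries, hence also defectivity.

We say that $d$ is \emph{reduced} if $|\alpha_i-\alpha_j|\le b$ for all $i,j$. If $d$ is not reduced, some $\tau_{ij}$ lowers $b$. In particular each positive imaginary root is carried to a reduced one by a product of the $\tau_{ij}$.

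Let $\cK(d)$ be the set of values of $\kappa$ on the indecomposable representations of dimension $d$.

\begin{proposition}\label{pSymmetry}
Let $d$ be a positive root with at least two of $a_1,a_2,a_3$ non--zero. Then $\tau_{ij}(d)$ is a positive root and $\cK(\tau_{ij}(d))=\cK(d)$.
\end{proposition}
\begin{proof}
We adapt Kac's counting argument so that it keeps track of $\kappa$. By symmetry we treat $\tau_{12}=\sigma_{e_1}\sigma_{f_3}\sigma_{e_1}$. The three reflections fix $a_2$ and $a_3$, one of which is positive. So all the intermediate vectors are positive roots different from $e_1$ and $f_3$.

Let $Q'$ be obtained from $Q$ by reversing the arrows at $e_1$. The reflection functor is defined by the exact sequence
$$
0\longrightarrow A_1\longrightarrow(B_3\otimes V_2)\oplus(B_2\otimes V_3)\xrightarrow{(g_3,g_2)}A_1'\longrightarrow0.
$$
Eliminating $x_1$, we identify $K(M)$ with the space of pairs $(x_2,x_3)$ such that
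\begin{equation}\label{eliminated}
\varphi_{21}(x_2)+\varphi_{31}(x_3)=0,\qquad g_3\varphi_{23}(x_2)+g_2\varphi_{32}(x_3)=0\ \text{ in }A_1'\otimes V_1.
\end{equation}
For any representation $N$ of $Q'$ over any field, define $\kappa(N)$ as the dimension of the space \eqref{eliminated}, and call $\nu=(\dim N,\kappa(N))$ the \emph{type} of $N$. The type is additive on direct sums and invariant under field extension. Let $\sigma$ act on types by $\sigma(e,n):=(\sigma_{f_3}(e),n)$. It is an automorphism of the monoid $\Lambda$ of pairs $(e,n)$ with $e\ge0$, $\sigma_{f_3}(e)\ge0$ and $n\ge0$. By Remark \ref{rTransfer}, it suffices to show that over each finite field $\bF$ there are equally many absolutely indecomposable representations of types $\nu$ and $\sigma\nu$, for $\nu\in\Lambda$.

The arrows of $Q'$ at $f_3$ give maps
$$
U:=A_2^{\oplus2}\stackrel{f}{\longrightarrow}B_3\stackrel{g}{\longrightarrow}U':=(A_1')^{\oplus2}.
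$$
Let $\overline N$ be the datum obtained from $N$ by forgetting $B_3,f,g$ and remembering $\psi:=gf$. The key point is that the equations \eqref{eliminated} involve $B_3$ only through the four blocks of $\psi$. So $\kappa(N)$ depends only on $\overline N$.

The simple representation $S$ at $f_3$ is not a summand of $N$ exactly when $\ker g\subseteq\im f$. In this case put
$$
X:=\ker f\subseteq\ker\psi,\qquad X':=\im g/\im\psi\subseteq\coker\psi.
$$
Then $g$ induces an isomorphism $B_3/\im f\to X'$. After choosing a lifting of $X'$ to $U'$, we can therefore identify $B_3$ with $U/X\oplus X'$, in such a way that $f$ and $g$ are the obvious maps. Conversely, each pair of subspaces $(X,X')$ arises in this way. Hence the isomorphism classes of the $N$ without summand $S$ lying over a given $\overline N$ correspond to the $\Aut(\overline N)$--orbits of pairs $(X,X')$.

We have $\dim B_3=\dim U-\dim X+\dim X'$. If we replace $\dim X$ and $\dim X'$ by the complementary dimensions in $\ker\psi$ and $\coker\psi$, this number becomes $\dim U+\dim U'-\dim B_3$. This is exactly the effect of $\sigma_{f_3}$. A matrix is conjugate to its transpose, so it has equally many invariant subspaces in two complementary dimensions. By Burnside's lemma the number of orbits does not change. Summing over $\overline N$, we find that the number $n_\nu$ of classes of type $\nu$ without summand $S$ satisfies $n_\nu=n_{\sigma\nu}$.

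Let $i_\nu$ and $A_\nu(\bF)$ count the indecomposable and the absolutely indecomposable classes of type $\nu$. Let $\bF^{(t)}$ be the extension of $\bF$ of degree $t$, and let $\mu$ be the M\"obius function. Then
$$
\sum_{\nu\in\Lambda}n_\nu T^\nu=\prod_{0\ne\nu\in\Lambda}(1-T^\nu)^{-i_\nu},\qquad
i_\nu=\sum_{m\mid\nu}\frac1m\sum_{t\mid m}\mu(m/t)\,A_{\nu/m}(\bF^{(t)}).
$$
The first formula is the Krull--Schmidt theorem. The second is Galois descent: the indecomposables over $\bF$ correspond to the Frobenius orbits of indecomposables over $\overline\bF$ (see \cite{Ka3}). The first formula gives $i_\nu=i_{\sigma\nu}$. The second then gives $A_\nu(\bF)=A_{\sigma\nu}(\bF)$ for all $\bF$, by induction on the greatest common divisor of the entries of $\nu$.
\end{proof}

\section{The least rank}\label{sLeast}
In this section we compute the minimum of $\epsilon(M)$ over the indecomposable representations of a given dimension. We begin with a few small roots.

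\begin{lemma}\label{lSmall}
Let $d$ be a reduced positive root with $s=0$. Then $\|\alpha\|^2\le2b^2/3$. If $b\le2$ or $q(d)\ge-3$, then, up to permutations and to replacing $d$ by $d^\vee$, it appears in the following table. All nine vectors are roots, and the last column is the value of $\kappa$ at a general representation.
$$
\begin{array}{|c|c|c|c|c|}\hline
\text{Case}&(\alpha;b)&d&q(d)&\kappa\\\hline
\mathrm{I}&(0,0,0;1)&(1,1,0;0,0,1)&-1&1\\\hline
\mathrm{II}&(0,0,0;2)&(2,2,0;0,0,2)&-4&0\\\hline
\mathrm{III}&(0,0,0;2)&(2,1,1;0,1,1)&-4&0\\\hline
\mathrm{IV}&(1,0,-1;2)&(3,0,1;0,2,0)&-2&0\\\hline
\mathrm{V}&(1,0,-1;2)&(2,2,0;1,0,1)&-2&0\\\hline
\mathrm{VI}&(1,0,-1;2)&(3,1,0;0,1,1)&-2&1\\\hline
\mathrm{VII}&(1,1,-2;3)&(2,3,1;2,1,0)&-3&0\\\hline
\mathrm{VIII}&(1,1,-2;3)&(2,4,0;2,0,1)&-3&0\\\hline
\mathrm{IX}&(1,1,-2;3)&(3,3,0;1,1,1)&-3&1\\\hline
\end{array}
$$
In particular, up to the same symmetries, the reduced defective roots are {\rm I}, {\rm VI} and {\rm IX}.
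\end{lemma}
\begin{proof}
The largest of the three numbers $|\alpha_i-\alpha_j|$ is the sum of the other two. Hence $3\|\alpha\|^2=\sum_{i<j}(\alpha_i-\alpha_j)^2\le2b^2$, that is $q(d)\le-b^2/3$. This leaves only the listed values of $(\alpha;b)$, and \eqref{box} leaves only the listed $d$. Applying the $\sigma_{e_i}$ with $\alpha_i>0$ carries each of them into the fundamental region, so they are roots.

By semicontinuity, a value $0$ in the last column is proved by one example, possibly decomposable. The vectors II, V and VIII are sums of roots $\lambda_{ij}$, so direct sums work.

In case III take $\varphi_{12}$ and $\varphi_{13}$ to be isomorphisms, $\varphi_{23}=u_1$ and $\varphi_{32}=v_1$. If $x\in K(M)$, then $x_1\in(A_1\otimes u_1)\cap(A_1\otimes v_1)=0$, and so $x=0$.

In case IV let $A_1\subseteq B_2\otimes V_3$ be the kernel of a perfect pairing, and let $\varphi_{32}\in B_2\otimes V_1$ have rank $2$. If $x\in K(M)$, then $B_2\otimes x_3\subseteq A_1$. So $x_3=0$ and $x=0$. Case VII is the sum of $\lambda_{13}$ and a permutation of IV.

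In the remaining cases $d=(1+2b_2,1+2b_1,0;b_1,b_2,1)$. For general $M$ the kernels of $\varphi_{12}$ and $\varphi_{21}$ are lines $ky_1$ and $ky_2$, and the vectors $w_2:=\varphi_{13}(y_1)\in V_2$ and $w_1:=\varphi_{23}(y_2)\in V_1$ are non--zero. Then $K(M)$ is spanned by $(y_1\otimes w_1,-y_2\otimes w_2,0)$.
\end{proof}

\begin{theorem}\label{tLeast}
Let $d$ be a positive root of $Q$. The minimum of $\epsilon(M)$ over the indecomposable $M$ of dimension $d$ is $1$ if $d$ is defective, and $0$ otherwise.
\end{theorem}
\begin{proof}
If $b=0$, then $d=e_i$ and $\gamma=0$. So by Remark \ref{rDual} we may assume $s\le0$. Then $b\ge1$ and $\epsilon=\kappa$. We argue by induction on $b$.

If at most one $a_i$ is non--zero, then $d$ is not defective and $\kappa=0$ by Lemma \ref{lVanishing}. Otherwise, by Proposition \ref{pSymmetry} and induction, we may assume that $d$ is reduced. This gives
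\begin{equation}\label{reducedBounds}
2s-2b\le3(\alpha_i+\alpha_j)\le2s+2b\quad(i\ne j),\qquad3\alpha_i\le s+2b.
\end{equation}

\emph{First case: $\alpha_i+\alpha_j\le-b$ for some $i\ne j$.} Say $\{i,j\}=\{1,2\}$. By \eqref{reducedBounds} we have $s<0$, so $d$ is not defective. By \eqref{identities} we have $a_1+a_2\le b_3$. Lemma \ref{lInsert} provides an indecomposable $M$ with $\varphi_{p_0}$ injective, and $\kappa(M)=0$ by Lemma \ref{lVanishing}.

\emph{Second case: $\alpha_i+\alpha_j>-b$ for all $i\ne j$.} Now $|\alpha_i+\alpha_j|<b$ by \eqref{reducedBounds}, hence $|\alpha_i|+|\alpha_j|\le b$. Let $x\ge y\ge z$ be the numbers $|\alpha_i|$. Then $\|\alpha\|^2\le(x+y)^2\le b^2$. Equality throughout would force $x=b$ and $y=z=0$, which is excluded. So $q(d)<0$, and the $\sigma_{e_i}$ with $\alpha_i>0$ carry $d$ into the fundamental region.

By Theorem \ref{tKac} and the reflection functors at these sources, some representation of $Q$ of dimension $d$ has only scalar endomorphisms. This is an open condition, so the general representation is indecomposable. It remains to compute $\kappa$ at a general point of the vector space $R$ of all the $\varphi$.

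Let $0\ne x\in\bigoplus A_i\otimes V_i$. Let $U_i\subseteq V_i$ be the smallest subspace with $x_i\in A_i\otimes U_i$, and put $\rho_i:=\dim U_i$. The $x$ with given $\rho=(\rho_1,\rho_2,\rho_3)$, if any, form a variety of dimension $\sum\rho_i(a_i+2-\rho_i)\le2a$. For fixed $x$, the linear map $\varphi\mapsto H^0(\varphi)(x)$ on $R$ has image $\bigoplus_lB_l\otimes(U_i\otimes V_j+V_i\otimes U_j)$. So the pairs $(\varphi,x)$ with $x$ of type $\rho$ and $H^0(\varphi)(x)=0$ form a variety of dimension $\dim R+\delta(\rho)$, where
$$
\delta(\rho):=\sum_i\rho_i(a_i+2-\rho_i)-\sum_lb_l(2\rho_i+2\rho_j-\rho_i\rho_j).
$$
Its non--empty fibres over $R$ have positive dimension, so it does not dominate $R$ if $\delta(\rho)\le0$.

By Lemma \ref{lVanishing} we need only the $\rho$ with at least two non--zero entries. Up to permutations, \eqref{identities} and \eqref{reducedBounds} give
\begin{align*}
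\delta(1,1,0)&=\alpha_1+\alpha_2-b+2\le\tfrac13(2s-b)+2,\\
\delta(1,1,1)&=s-b+3,\\
\delta(2,1,1)&=s+\alpha_1-b+2\le\tfrac13(4s-b)+2,\\
\delta(2,1,0)&=s+(\alpha_1-\alpha_3-b)-b_2+1,\\
\delta(2,2,\rho_3)&\le2a-4b=2s\le0.
\end{align*}
The roots in Lemma \ref{lSmall} satisfy the theorem. Suppose that $d$ is not one of them. Then $d$ is not defective, and we must show that $\kappa=0$ in general.

Assume that one of the first three numbers is positive. If $s<0$, this forces $b=1$; then $q(d)<0$ gives $\alpha=0$, a contradiction. So $s=0$, and either $b\le2$, or $b=3$ and $\alpha$ is $(1,1,-2)$ or $(2,-1,-1)$. These are roots of Lemma \ref{lSmall}, which we have excluded.

Assume $\delta(2,1,0)>0$. Then $s=0$, $\alpha_1-\alpha_3=b$ and $b_2=0$. By \eqref{box} we have $\alpha_1\le b_3$ and $-\alpha_3\le b_1$, so both are equalities. It follows that $d=(2b_3,2b_1,0;b_1,0,b_3)=b_3\lambda_{12}+b_1\lambda_{23}$. A direct sum has $\kappa=0$, hence so does the general representation.

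In all the other cases every $\delta(\rho)$ is at most $0$, and again $\kappa=0$ in general.
\end{proof}

\begin{corollary}\label{cReal}
If $M$ is indecomposable and $\epsilon(M)\ge1$, then $\dim M$ is an imaginary root.
\end{corollary}
\begin{proof}
A real root has exactly one odd entry, so it is not defective. It carries a unique indecomposable representation, which thus has $\epsilon=0$.
\end{proof}

\section{The proof of Theorems A and B}\label{sProof}
\begin{proof}[Proof of Theorem B]
We have $\ch_2=\frac12c_1^2-c_2$ and $6\ch_3=c_1^3-3c_1c_2+3c_3$. So \eqref{character} says that $\dim M$ is the vector attached to $\cE_M$ by \eqref{dictionary}, and it gives assertion (1). The criterion for existence follows from Proposition \ref{pStructure} and Theorem \ref{tKac}. Assertion (2) is Theorem \ref{tLeast}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The pairs given by $\cO_F$ and $\cO_F(-h_i)$ are admissible. Let $\cE=\cE_M$ with $M$ indecomposable of dimension $d$. Then $r-|s|=b+\epsilon(M)\ge b\ge0$, and $\|\alpha\|^2\le b^2+1$ since $q(d)\le1$. This proves condition (1).

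Suppose that $s=0$, $r\ge2$ and $\|\alpha\|^2=r^2-1$. Since $r^2-1>(r-1)^2+1$, we must have $b=r$ and $\epsilon(M)=0$. Thus $q(d)=-1$. A product of the $\tau_{ij}$ carries $d$ to a reduced root, which is a permutation of case I of Lemma \ref{lSmall}. So $d$ is defective, contradicting Theorem \ref{tLeast}. This proves condition (2).

Conversely, let $(r,\alpha)$ be admissible. The pair $(1,0)$ is realized by $\cO_F$. We show more precisely that
\begin{equation}\label{precise}
\text{any other admissible pair is realized by some $\cO_F(-h_i)$ or by an $\cE_M$ with $\epsilon(M)=0$,}
\end{equation}
where $M$ is indecomposable. Put $b:=r-|s|$. If $b=0$, the pair is that of $\cO_F(\pm h_i)$, and $\cO_F(h_i)$ comes from the simple representation at $e_i$. Let $b\ge1$. By Lemma \ref{lLift} there is a positive root $d$ with $\pi(d)=(\alpha;b)$. By Theorem \ref{tLeast} it suffices to find one which is not defective.

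If $d$ is defective, it is imaginary. So $d=w(d_0)$, where $w$ is a product of the $\tau_{ij}$ and $d_0$ is reduced and defective. Our hypotheses exclude $q(d)=-1$, so $d_0$ is of type VI or IX. Cases IV and VII provide a non--defective imaginary root $d_1$ with $\pi(d_1)=\pi(d_0)$. Then $w(d_1)$ is the required root.
\end{proof}

\section{The initialized bundles}\label{sInitialized}
We first compare the two normalizations.

\begin{lemma}\label{lTwist}
If $\cE$ is an indecomposable normalized aCM bundle, then $h^0(\cE(-h))=0$ and $h^0(\cE(h))\ne0$.
\end{lemma}
\begin{proof}
We may assume $\cE=\cE_M$. The first claim follows from \eqref{seqKernel}. The second is clear if $\kappa>0$. If $\kappa=0$, then $\gamma=4b-2a\ge0$ and $h^0(\cE(h))=12a+8\gamma-18b=14b-4a\ge6b>0$.
\end{proof}

Recall that a bundle $\mathcal U$ on $F$ is Ulrich if and only if it is aCM and $\mathcal U(-h)$ and its dual have no sections. By Lemma \ref{lTwist}, the indecomposable Ulrich bundles are therefore the $\cE_M(h)$ with $s=\epsilon(M)=0$. So Theorem A and \eqref{precise} give the following.

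\begin{corollary}
An indecomposable Ulrich bundle of rank $r$ on $F$ with $c_1=rh+\sum\alpha_ih_i$ exists if and only if $s=0$, $\|\alpha\|^2\le r^2+1$ and $\|\alpha\|^2\ne r^2-1$.
\end{corollary}

For $s\le0$ we need representations with $\kappa>0$. The next lemma produces them from the root I, whose bundles are the rank $2$ bundles with $c_1=0$ associated with lines in \cite{C--F--M}.

\begin{lemma}\label{lLine}
Let $N$ be indecomposable with $\pi(\dim N)=(\alpha;b)$ and $b\ge1$. Assume that $\kappa(N)\le1$ and that $\varphi_p$ is not injective for some $p$. Then there is an indecomposable $M$ with $\pi(\dim M)=(\alpha;b+1)$ and $\kappa(M)=1$.
\end{lemma}
\begin{proof}
If $\kappa(N)=0$, choose $p$ and $0\ne\xi\in\ker\varphi_p$. If $K(N)$ is spanned by $x\ne0$, then $(x_1,x_2)\ne0$ by Lemma \ref{lVanishing}. In this case choose $p$ such that $\xi:=(x_1(p),x_2(p))$ is non--zero; again $\xi\in\ker\varphi_p$. After a change of bases, $p=p_0$. Let $\lambda=(\lambda_1,\lambda_2)$ be a linear form on $A_1\oplus A_2$ with $\lambda(\xi)\ne0$.

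Let $Y$ be the representation with basis $y_1,y_2,w$ at $e_1,e_2,f_3$ and maps $y_1\mapsto w\otimes u_2$, $y_2\mapsto w\otimes u_1$. The space $K(Y)$ is spanned by $(y_1\otimes u_1,-y_2\otimes u_2,0)$. The cokernel of the map on sections is identified with $k$ by evaluation at $p_0$. Define an extension $0\to Y\to M\to N\to0$ by adding $\lambda_1\,w\otimes v_2$ to $\varphi_{13}$ and $\lambda_2\,w\otimes v_1$ to $\varphi_{23}$.

A splitting, evaluated at $p_0$, would factor $\lambda$ through $\varphi_{p_0}$. So the extension does not split. If $\kappa(N)=1$, the connecting map $K(N)\to k$ sends $x$ to $\lambda(\xi)\ne0$. Thus $K(M)=K(Y)$ in both cases.

Let $M=M_1\oplus M_2$. Since $\kappa(M)=1$, we may assume $K(M)=K(M_1)$, and then $Y\subseteq M_1$. So $N\cong M_1/Y\oplus M_2$. We have $M_1\ne Y$ because the extension does not split. Hence $M_2=0$.
\end{proof}

\begin{lemma}\label{lJump}
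Let $\alpha_1\ge\alpha_2\ge\alpha_3$, $s<0$ and $b\ge1$, and suppose $\|\alpha\|^2\le b^2+\min\{0,b+\alpha_1+\alpha_2\}$. Then there is an indecomposable $N$ with $\pi(\dim N)=(\alpha;b)$, $\kappa(N)=0$ and $\varphi_{p_0}$ not injective.
\end{lemma}
\begin{proof}
If $b+\alpha_1+\alpha_2>0$, then $a_1+a_2>b_3$ for each root over $(\alpha;b)$. So the claim follows from Lemma \ref{lLift} and Theorem \ref{tLeast}. Assume $b+\alpha_1+\alpha_2\le0$.

Let $\widetilde Q:=Q_{I_0}$ be the quiver in the proof of Lemma \ref{lInsert}, with new vertex $z$. The map $\iota(d):=d+(a_1+a_2)z$ is an isometric embedding of root lattices, and it sends the vertices of $Q$ to real roots of $\widetilde Q$. Put $\widetilde d:=\iota(d)-z$. We claim that $\widetilde d$ is a root for some $d$ with $\pi(d)=(\alpha;b)$.

For each $e\in\bZ^6$ we have $(z,\iota(e))=-\frac12(f_3,e)$, hence $(\widetilde d,\iota(e))=\frac12(2d+f_3,e)$. So, for a vertex $v$ of $Q$, reflecting $\widetilde d$ in $\iota(v)$ amounts to applying $\sigma_v$ to $2d+f_3$. Therefore the set
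$$
\Sigma:=\{\pi(2d+f_3)\ \vert\ d\in\bZ^6,\ \widetilde d\text{ is a root of }\widetilde Q\}
$$
is $W$--invariant. We must show that it contains $u:=2(\alpha;b)+\pi(f_3)$.

We have $q(u)=4(\|\alpha\|^2-b^2-b-\alpha_1-\alpha_2)+1\le1$, so Lemma \ref{lLift} applies to $u$. All the elements of $Wu$ are congruent to $\pi(f_3)$ modulo $2$. If $Wu$ contains the image of a vertex, this vertex is thus $f_3$. Taking $d=0$ shows that $\pi(f_3)\in\Sigma$.

Otherwise $Wu$ contains an element $2(\alpha';b')+\pi(f_3)$ of $\Delta$. By parity, the inequalities defining $\Delta$ give $\alpha_i'\le0$, $\alpha'_i+\alpha'_j+b'\ge0$ for $i\ne j$, and $\alpha'_1+\alpha'_2+b'\ge1$. So $(\alpha';b')\in\Delta$, and it is the image of a positive root $d'$ with $a_1'+a_2'>b_3'$. Take an indecomposable representation of dimension $d'$, and place at $z$ the quotient of $A_1\oplus A_2$ by a line in $\ker\varphi_{p_0}$. The endomorphism ring of the result is a subring of the original one, so the result is indecomposable. Thus $\widetilde{d'}$ is a root, and the claim is proved.

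The root $\widetilde d$ is positive because $b\ge1$. By \eqref{identities} we have $a_1+a_2\le b_3$ and $a_1+a_3\le b_2$. Lemma \ref{lInsert}, applied to $\widetilde Q$, gives an indecomposable representation of dimension $\widetilde d$, with space $Z$ at $z$, such that $A_1\oplus A_2\to Z$ is onto, $Z\to B_3$ is injective, and a map $A_1\oplus A_3\to B_2$ given by one arrow from each source is injective. By the first two properties it comes from an indecomposable representation $N$ of $Q$ with $\dim\ker\varphi_{p_0}=1$. By the third property and Lemma \ref{lVanishing}, $\kappa(N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lTwist}, the indecomposable initialized aCM bundles are the normalized ones with sections, and the twists $\cE(h)$ of the normalized ones without sections. A normalized bundle with $s>0$ has sections, since $\kappa\ge2s$. So the bundles of the second kind have $2r\le s\le3r$. By \eqref{precise}, each admissible pair with $s\le0$ other than $(1,0)$ is realized by a bundle without sections. This proves (1).

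For $s\le0$ the initialized bundles are therefore $\cO_F$ and the $\cE_M$ with $\kappa(M)\ge1$. The latter have rank $b+|s|+\kappa(M)$, and $d=\dim M$ is imaginary by Corollary \ref{cReal}.

(2) Let $s=0$. Carrying $d$ to a reduced root, we see from Lemma \ref{lSmall} that $q(d)<0$. So $\|\alpha\|<b\le r-1$.

Conversely, let $\|\alpha\|<b:=r-1$. We want a root over $(\alpha;b)$ with $1\in\cK(d)$. Any such root has two non--zero $a_i$ by Lemma \ref{lVanishing}, so by Proposition \ref{pSymmetry} the problem is invariant under the $\tau_{ij}$. Since $(\alpha;b)$ lifts to an imaginary root, we may assume that it is reduced. If $\|\alpha\|^2\ge b^2-3$, we take a defective root from Lemma \ref{lSmall} and apply Theorem \ref{tLeast}.

Otherwise $b\ge2$ and the integer $\|\alpha\|^2$ is at most $\min\{2b^2/3,\,b^2-4\}$, hence at most $(b-1)^2+1$. By Lemma \ref{lLift} and Theorem \ref{tLeast} there is an indecomposable $N$ over $(\alpha;b-1)$ with $\kappa(N)\le1$. We may assume $\alpha_1+\alpha_2\ge0$. Then $a_1+a_2>b_3$ for $N$, and Lemma \ref{lLine} applies.

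(3) Let $s<0$ and $\alpha_1\ge\alpha_2\ge\alpha_3$, so that $m=\alpha_1+\alpha_2$. The inequality defining $n$ holds for all larger integers too. Let $M$ be indecomposable with $\kappa(M)\ge1$. We know that $q(d)\le0$, and $\varphi_{p_0}$ has rank at most $a_1+a_2-1$ by Lemma \ref{lVanishing}. If $b+m=a_1+a_2-b_3$ is negative, Lemma \ref{lInsert} gives $q(d)+(b_3-a_1-a_2+1)\le1$, that is $q(d)\le b+m$. Hence $b\ge n$ in any case, and $r\ge|s|+n+1$.

Conversely, let $r\ge|s|+n+2$ and $b:=r-|s|-2\ge n$. Lemmas \ref{lJump} and \ref{lLine} give an indecomposable $M$ over $(\alpha;b+1)$ with $\kappa(M)=1$. The bundle $\cE_M$ is initialized of rank $r$.
\end{proof}

\begin{remark}\label{rGap}
Both answers occur for $r=|s|+n+1$. Let $\alpha=(-1,0,0)$, so that $n=1$. Rank $3$ would require $b=\kappa=1$. But the positive roots over $(\alpha;1)$ have only one non--zero $a_i$, so $\kappa=0$ by Lemma \ref{lVanishing}.

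On the other hand, the proof above gives a representation over $(-1,0,0;2)$ with $\kappa=1$. Applying $\tau_{21}$ and Proposition \ref{pSymmetry}, we get one over $(-3,2,0;4)$. Here $n=4$ and the rank is $6=|s|+n+1$.
\end{remark}

For $r=3$ the only case left out by Theorem C is the first one in this remark. We thus obtain the list which follows \eqref{listTwo}.

\begin{corollary}
The first Chern classes of the indecomposable initialized aCM bundles of rank $3$ on $F$ are the permutations of
\begin{gather*}
(0,0,0),\quad(-1,0,1),\quad(0,0,1),\quad(-1,1,1),\quad(-1,0,2),\quad(0,1,1),\\
(2,2,3),\quad(1,3,4),\quad(2,2,4),\quad(2,3,3),\\
(3,3,3),\quad(2,3,4),\quad(1,4,4),\quad(2,2,5).
\end{gather*}
The last row consists of the classes of the Ulrich bundles among them.
\end{corollary}

\end{document}
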